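\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}

\title{Palette Sparsification via Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let each vertex $v$ of an $n$-vertex graph have a list of $d(v)+1$ colors.
We construct a random proper coloring $\sigma$ from these lists such that,
for every partial coloring $\tau$ with domain $U$,
$$\P(\sigma \supseteq \tau) \leq \prod_{v \in U} \frac{16}{d(v)+2}.$$
This proves a conjecture of Ashvinkumar and Kenney. We also show that, with
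high probability, the graph remains colorable when each vertex keeps only
$(1+o(1))\log n$ random colors from its list. This is asymptotically optimal
and proves a conjecture of Kahn and Kenney. Both results hold for
correspondence coloring.
\end{abstract}
\maketitle

\section{Introduction}\label{Introduction}

Palette sparsification began with a theorem of Assadi, Chen, and Khanna.

\begin{thm}\label{ack} (\cite{ACK})
There is a constant $C$ with the following property. If $G$ has $n$ vertices
and maximum degree $D$, and each vertex independently samples $C \log n$ colors
from $[D+1]$, then with probability $1-o_{n\to\infty}(1)$ some proper coloring
of $G$ gives every vertex one of its sampled colors.
\end{thm}

Call a random subset $S$ of a set $X$ \emph{$(p_x)$-spread} if
$\P(S \supseteq A) \leq \prod_{x \in A} p_x$ for every $A \subseteq X$, and
\emph{$p$-spread} if this holds with every $p_x=p$. Frankston, Kahn, Narayanan,
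and Park \cite{FKNP} showed that a spread distribution bounds a threshold, at
the cost of a logarithmic factor; see \cite{PV} for unequal $p_x$.
Viewing a coloring as a set of vertex--color pairs, Ashvinkumar and Kenney
used this to derive Theorem \ref{ack} from the next result.

\begin{thm}\label{ak} (\cite[Theorem 7]{AK})
For some absolute constant $C$, every graph of maximum degree $D$ has a
$C/D$-spread distribution on its $[D+1]$-colorings.
\end{thm}

The greedy algorithm needs less than a common palette of $D+1$ colors: it is
enough that each vertex $v$ have its own list $S_v$ of $d(v)+1$ colors.
Ashvinkumar and Kenney proposed that this is also enough for spread.

\begin{conj}\label{akConj} (\cite[Conjecture 9]{AK})
If $|S_v| = d(v)+1$ for all $v$, then the $S$-colorings of $G$ carry an
$O(1/d(v))$-spread distribution.
\end{conj}

The bound for a single vertex--color pair follows from work of Cambie, Cames van
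Batenburg, Davies, and Kang \cite{CCDK} on fractional list packing. As for
sampling, Alon and Assadi \cite{AA} showed that $O(\log n)$ colors per vertex
suffice when $S_v = [d(v)+1]$, and that $O_\eps(\log n)$ suffice when
$|S_v| \geq (1+\eps)d(v)$. For arbitrary lists of size $d(v)+1$, the best bound
we know of is $O(\log^2 n)$, due to Halld\'orsson, Kuhn, Nolin, and Tonoyan
\cite{HKNT}. (Assadi and Yazdanyar \cite{AY} give a simple proof that
$O(\log^2 n)$ colors suffice on average when sample sizes may vary.)
Kahn and Kenney found the correct asymptotics, $(1+o(1))\log n$, first for the
palette $[D+1]$ \cite{KK1} and then for arbitrary lists of size $D+1$
\cite{KK2}. They conjectured a common strengthening of these results.

\begin{conj}\label{kkConj} (\cite[Conjecture 1.4]{KK2})
Fix $\delta>0$. If $|S_v| = d(v)+1$ for all $v$, and each $v$ independently
samples $(1+\delta)\log n$ colors from $S_v$, then $G$ is colorable from the
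samples with probability $1-o_{n\to\infty}(1)$.
\end{conj}

We prove both conjectures. The proofs work for \emph{covers}, the
generalization of list assignments used in correspondence coloring \cite{DP};
the definition is recalled in Section \ref{BasicsNotation}.

\begin{thm}\label{main}
Let $G=(V,E)$ be a graph with lists, or more generally a cover,
$(S_v : v \in V)$ such that $|S_v| \geq d(v)+1$ for all $v$. There is a random
$S$-coloring $\sigma$ of $G$ such that, for all $U \subseteq V$ and all choices
of $\tau(v) \in S_v$ $(v \in U)$,
$$\P(\sigma(v) = \tau(v) \ \ \forall v \in U)
\leq \prod_{v \in U} \frac{16}{2|S_v| - d(v)}.$$
In particular, Conjecture \ref{akConj} is true, and Theorem \ref{ak} holds with
$16/(D+2)$ in place of $C/D$.
\end{thm}

Complete graphs show that $16$ cannot be replaced by a constant less than $e$.
We do not determine the best constant.

As explained in \cite{AK}, Theorem \ref{main} and \cite{PV} together show that
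$O(\log n)$ sampled colors suffice for lists of size $d(v)+1$, which is
\cite[Conjecture 10]{AK}. That route loses a constant factor. A separate argument,
built on a similar recoloring step, gives the optimal sample size.

\begin{thm}\label{sharp}
For every $\beta>0$ there is a $k_0$ such that the following holds for all
integers $k \geq k_0$. Let $G$ and $S$ be as in Theorem \ref{main}, with
$|V|=n$. Independently for each $v$, let $L(v)$ be a uniformly random subset of
$S_v$ of size $\min\{k,|S_v|\}$. Then
$$\P(G \text{ is not } L\text{-colorable}) \leq n e^{-(1-\beta)k}.$$
In particular, Conjecture \ref{kkConj} is true.
\end{thm}

The proof of Theorem \ref{main} uses no graph decomposition, local lemma, or
concentration inequality. We recolor vertices along simple random walks, each
vertex being allowed to take its color from the next vertex of the walk. This
resembles random-walk insertion in cuckoo hashing \cite{FPSS}. The analysis uses
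stacks of random instructions, as in the work of Diaconis and Fulton \cite{DF}
and Wilson \cite{Wil}.

The proof of Theorem \ref{sharp} keeps the plan of \cite{ACK, AA, KK1, KK2}:
first color the sparse vertices, then the dense clusters. In the clusters, a
recoloring process replaces the matching arguments of those papers. The drift
computation for this process is related to the analyses of decentralized
coloring in \cite{CdS, BLM}, which bound the total number of recolorings. We
need a bound at every vertex.

Sections \ref{BasicsNotation} and \ref{Tools} contain definitions and quoted
results. Section \ref{Warmups} introduces the recoloring step and gives the
lower bounds. Section \ref{Outline} outlines both proofs and reduces Theorem
\ref{sharp} to two lemmas. Theorem \ref{main} is proved in Section \ref{Walks},
and the two lemmas in Sections \ref{Sparse} and \ref{Clusters}.

\section{Basics and Notation}\label{BasicsNotation}

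Graphs are finite and simple, logarithms are natural, and
$\N = \{0,1,2,\dots\}$. For a vertex $v$ of $G=(V,E)$, its neighborhood is $N_v$
and its degree is $d(v)$. For any other graph $H$ we write $N_H(\cdot)$ and
$d_H(\cdot)$.

A \emph{cover} of $G$ consists of pairwise disjoint finite sets $S_v$
$(v \in V)$, called \emph{lists}, and a graph $H$ on $X = \bigcup_v S_v$ such that
\begin{itemize}
\item if $uv \in E$, the edges of $H$ between $S_u$ and $S_v$ form a
(possibly empty) matching, and
\item $H$ has no other edges.
\end{itemize}
The elements of $X$ are \emph{colors}, and two colors \emph{conflict} if they
are adjacent in $H$. We put $\ell_v = |S_v|$. A \emph{labeling} $\sigma$ assigns
to each $v$ a color $\sigma(v) \in S_v$. It is an \emph{$S$-coloring}, or just a
\emph{coloring}, if no two of its colors conflict. Given $L(v) \subseteq S_v$,
we say $G$ is \emph{$L$-colorable} if some coloring has $\sigma(v) \in L(v)$ for
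all $v$. Ordinary lists define a cover: replace $S_v$ by $\{v\} \times S_v$ and
let $(u,\gamma)$ conflict with $(v,\gamma)$ whenever $uv \in E$.

In a full or partial labeling $\sigma$, a vertex $u$ \emph{blocks} the colors
that conflict with $\sigma(u)$. We will often use two consequences of the
matching condition. Each neighbor of $v$ blocks at most one color of $S_v$, and
the sets $N_H(x)$, $x \in S_v$, are pairwise disjoint.

We write $a \ll b$ when $a>0$ is chosen sufficiently small in terms of $b$.
In Sections \ref{Sparse} and \ref{Clusters}, asymptotic notation refers to
$k \to \infty$ (or $t \to \infty$) with the other constants fixed. All estimates
are uniform over graphs and covers.

\section{Tools}\label{Tools}

Apart from Hadamard's determinant inequality, the only outside result needed for
Theorem \ref{main} is MacMahon's Master Theorem, in the following form.

\begin{thm}\label{macmahon} (\cite{Mac})
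Let $Q$ be a real square matrix indexed by a finite set $U$. For
$\bt \in \N^U$, let $c(\bt)$ be the coefficient of $\prod_v x_v^{t_v}$ in
$\prod_u \left(\sum_v Q_{uv} x_v\right)^{t_u}$. Then, as formal power series in $y$,
$$\sum_{\bt \in \N^U} c(\bt)\, y^{\sum_v t_v} = \frac{1}{\det(I-yQ)}.$$
\end{thm}

For Theorem \ref{sharp} we use an average-degree version of the Reed--Sudakov
theorem \cite{RS}. It is the case of local degree one in a theorem of Glock and
Sudakov; see also Kang and Kelly \cite{KaKe}.

\begin{thm}\label{gs} (\cite[Theorem 1.2]{GS})
For every $g>0$ and all sufficiently large $D'$, the following holds. If every
list of a cover has size at least $(1+g)D'$, and the average of $d_H(x)$ over
each list is at most $D'$, then the cover has a coloring.
\end{thm}

We also use the Chernoff bounds, the Lov\'asz Local Lemma (see \cite{AS}), and
the martingale inequalities of Azuma--Hoeffding and Freedman \cite{Fre}.

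\begin{prop}\label{mart}
Let $Y_1, \dots, Y_T$ be adapted to a filtration $(\mathcal{F}_j)$, and let $a>0$.
\begin{enumerate}[(a)]
\item If $|Y_j| \leq 3$ and $\E[Y_j \mid \mathcal{F}_{j-1}] \leq \mu$ for all $j$,
then
$$\P\Big(\sum_j Y_j \geq \mu T + a\Big) \leq e^{-a^2/(18T)}.$$
\item If $|Y_j| \leq b$ and $\E[Y_j \mid \mathcal{F}_{j-1}] = 0$ for all $j$, and
always $\sum_j \E[Y_j^2 \mid \mathcal{F}_{j-1}] \leq W$, then
$$\P\Big(\Big|\sum_j Y_j\Big| \geq a\Big) \leq 2e^{-a^2/(2W+2ab)}.$$
\end{enumerate}
\end{prop}

\section{Warmups}\label{Warmups}

Suppose $\ell_v \geq d(v)+1$ for all $v$. Add a new point $\rho$, the
\emph{sink}. By \emph{the walk} we mean the Markov chain on $V \cup \{\rho\}$
that moves from $v$ to each $u \in N_v$ with probability $1/\ell_v$, moves to
$\rho$ with the remaining probability $1-d(v)/\ell_v>0$, and stops at $\rho$.

Given a labeling and a vertex $v$, call a color of $S_v$ \emph{free} if no
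neighbor of $v$ blocks it. Call it \emph{held by $u$} if $u$ is the only
neighbor that blocks it. A \emph{step from $v$} is the following operation.
\begin{enumerate}[(I)]
\item Choose $z \in N_v \cup \{\rho\}$ by one move of the walk from $v$.
\item If $z$ holds a color of $S_v$, relabel $v$ with that color. Otherwise
relabel $v$ with a uniformly random free color.
\end{enumerate}
The law of $z$ does not depend on the labeling. The new color is nevertheless
almost uniform.

\begin{prop}\label{oneStep}
A free color always exists. In a step from $v$, each color of $S_v$ is assigned
with probability at most $2/\ell_v$, and no vertex other than $z$ blocks the
assigned color.
\end{prop}
\begin{proof}
Let $n_0$, $n_1$, and $n_2$ count the colors of $S_v$ blocked by no neighbor, by
exactly one, and by at least two. Then
$$n_1 + 2n_2 \leq d(v) < \ell_v = n_0+n_1+n_2,$$
so $n_0>n_2 \geq 0$. The $n_1$ held colors have distinct holders, and each is
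assigned with probability $1/\ell_v$. Each free color is assigned with
probability $(n_0+n_2)/(\ell_v n_0) \leq 2/\ell_v$. No other color is assigned,
and the last assertion is immediate.
\end{proof}

\subsection{Lower bounds}
Both lower bounds come from the standard example $G=K_n$ with every list equal
to $[n]$. There are $n!$ colorings, so a $p$-spread distribution has
$p \geq (n!)^{-1/n} = (e-o(1))/n$. Thus the constant in Theorem \ref{main} must
be at least $e$.

If $k \leq (1-\delta)\log n$, the expected number of colors sampled by no vertex
is $n(1-k/n)^n \geq n^{\delta-o(1)}$. The corresponding events are pairwise
negatively correlated, so by Chebyshev's inequality such a color exists with
probability $1-o(1)$. In that case $G$ is not $L$-colorable. Thus the sample size
$(1+o(1))\log n$ given by Theorem \ref{sharp} is asymptotically optimal.

\section{Outline}\label{Outline}

\subsection{Walks}
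For Theorem \ref{main}, we start one walk at every vertex and recolor as the
walks move. The final color of $v$ is the one assigned by the last step from $v$.
If we knew in advance how many steps would be taken from each $v \in U$,
Proposition \ref{oneStep} would give a factor $2/\ell_v$ for each of the last steps.
So we sum over the possible numbers of steps.

The difficulty is that prescribing a color biases the next move of the walk, in
a way that depends on the whole history. However, only $|U|$ moves are biased.
They affect the numbers of visits only through a vector in $\N^U$ recording where
the walks next enter $U$, and there are at most $4^{|U|}$ such vectors. For each
vector, the sum is bounded by a reciprocal determinant, which is at most $2^{|U|}$.

\subsection{Sparse vertices and clusters}\label{Decomp}
For Theorem \ref{sharp}, it is enough to prove the bound $ne^{-(1-7\beta)k}$ for
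small $\beta$. Fix constants
$$1/k \ll c \ll \eps \ll \beta \ll 1.$$
A vertex with $\ell_v \leq k$ keeps its whole list and can be colored greedily at
the end. We delete all such vertices, and so assume that
$$\ell_v > k \quad \text{and} \quad \ell_v > d(v) \qquad \forall v \in V.$$

A \emph{cluster} is a nonempty set $\C \subseteq V$ such that
\begin{equation}\label{clusterDef}
|\C| \leq \ell_v \quad \text{and} \quad |N_v \cap \C| \geq (1-\eps)\ell_v
\qquad \forall v \in \C.
\end{equation}
Take a maximal family $\C_1, \dots, \C_m$ of disjoint clusters, and let $V^*$
be the set of remaining vertices, which we call \emph{sparse}. All we use about
$V^*$ is that it contains no cluster.

\begin{lem}\label{sparseLem}
With probability at least $1-3ne^{-2k}$, the graph $G[V^*]$ is $L$-colorable.
\end{lem}

\begin{lem}\label{clusterLem}
Let $\C$ be a cluster, and fix a coloring of any subset of $V \setminus \C$. With
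probability at least $1-|\C|e^{-(1-6\beta)k}$, it extends to $\C$ using colors
from the sets $L(v)$, $v \in \C$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{sharp} from the lemmas]
Color $V^*, \C_1, \dots, \C_m$ in this order, revealing the sets $L(v)$ of each
part only when we reach it. The probability of failure is at most
$$3ne^{-2k} + \sum_i |\C_i| e^{-(1-6\beta)k} \leq ne^{-(1-7\beta)k}.$$
If $k \geq (1+\delta)\log n$ and $\beta \ll \delta$, this tends to $0$ as
$n \to \infty$, which gives Conjecture \ref{kkConj}.
\end{proof}

\section{Walks}\label{Walks}

In this section we prove Theorem \ref{main}. The only assumption is
$\ell_v \geq d(v)+1$.

\subsection{Process}
Begin with any coloring; one exists by the greedy algorithm. For each $v \in V$
in a fixed order, make $v$ \emph{active} and repeat the following. Take a step
from the active vertex, and let $z$ be the point chosen in (I). If $z \in V$,
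then $z$ becomes the active vertex, whether or not it is in a conflict. If
$z=\rho$, go on to the next starting vertex.

By Proposition \ref{oneStep}, every conflict always involves the active vertex,
and there is no conflict when $\rho$ is reached. The active vertex traces $n$
independent copies of the walk, one from each vertex. Hence the process ends
almost surely, and its final labeling $\sigma$ is a coloring.

Fix a nonempty $U \subseteq V$. An \emph{excursion} from $u \in V$ is a copy of
the walk from $u$, stopped at the first positive time at which it lies in
$U \cup \{\rho\}$. For $u,v \in U$, let $Q_{uv}$ be the probability that an
excursion from $u$ ends at $v$. Every row sum of $Q$ is less than $1$.

\begin{lem}\label{detBound}
$\displaystyle \frac{1}{\det(I-Q)} \leq \prod_{v \in U} \frac{2\ell_v}{2\ell_v-d(v)}.$
\end{lem}
\begin{proof}
Let $A$ be the adjacency matrix of $G$, let $\Lambda = \operatorname{diag}(\ell_v)$,
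and put $M = \Lambda - A$. For $f \in \mathbb{R}^V$ and $v \in V$,
\begin{align*}
f^{\mathsf T} M f
&= \sum_{uw \in E} (f_u-f_w)^2 + \sum_{u \in V} (\ell_u-d(u)) f_u^2 \\
&\geq \sum_{u \in N_v} \left[(f_v-f_u)^2 + f_u^2\right] + (\ell_v-d(v))f_v^2
\geq \left(\ell_v - \frac{d(v)}{2}\right) f_v^2.
\end{align*}
So $M$ is positive definite. If $f$ is column $v$ of $M^{-1}$, then
$f^{\mathsf T}Mf = f_v$, and therefore $(M^{-1})_{vv} \leq 2/(2\ell_v-d(v))$.

For $u,v \in U$, consider the expected number of visits to $v$ by the walk from
$u$, including time $0$. Counting by excursions, it is $((I-Q)^{-1})_{uv}$.
Counting by single moves, it is
$((I-\Lambda^{-1}A)^{-1})_{uv} = (M^{-1})_{uv}\,\ell_v$. By Hadamard's inequality,
the determinant of a positive definite matrix is at most the product of its
diagonal entries. Applying this to the $U \times U$ submatrix of $M^{-1}$ gives
\[
\det\left((I-Q)^{-1}\right) \leq \prod_{v \in U} \ell_v (M^{-1})_{vv}
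\leq \prod_{v \in U} \frac{2\ell_v}{2\ell_v-d(v)}. \qedhere
\]
\end{proof}

\subsection{Stacks}
Give each $u \in U$ an infinite \emph{stack} of excursions from $u$, all
independent. Let $\xi_{u,i} \in U \cup \{\rho\}$ be the endpoint of the $i$th
$(i \geq 1)$. For $\bt \in \N^U$, define $F(\bt) \in \mathbb{Z}^U$ by
$$F(\bt)_v = t_v - |\{(u,i) : u \in U,\ i \leq t_u,\ \xi_{u,i} = v\}|.$$
This is the net flow out of $v$ when the first $t_u$ excursions of each stack
are used.

\begin{lem}\label{renewal}
For every $\bz \in \mathbb{Z}^U$,
$$\sum_{\bt \in \N^U} \P(F(\bt) = \bz) \leq \frac{1}{\det(I-Q)}.$$
\end{lem}
\begin{proof}
First let $\bz = \mathbf{0}$. We have $F(\bt)=\mathbf{0}$ exactly when each
$v \in U$ occurs $t_v$ times among the $\sum_u t_u$ endpoints used, in which case
$\rho$ does not occur. So $\P(F(\bt)=\mathbf{0})$ is the coefficient $c(\bt)$ of
Theorem \ref{macmahon}. The spectral radius of $Q$ is less than $1$, so the power
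series of $1/\det(I-yQ)$ has radius of convergence greater than $1$. Setting
$y=1$ proves the lemma in this case, with equality.

Now let $\bz$ be arbitrary. Suppose $F(\bt) = F(\bt') = \bz$, and let $\bs$ be the
coordinatewise minimum of $\bt$ and $\bt'$. If $s_v=t_v$ then
$F(\bs)_v \geq F(\bt)_v$, and likewise if $s_v=t'_v$. So $F(\bs)_v \geq z_v$ for
every $v$. On the other hand, $\sum_v F(\bs)_v$ is the number of used endpoints
equal to $\rho$, so it is at most $\sum_v F(\bt)_v = \sum_v z_v$. Hence
$F(\bs)=\bz$.

It follows that if $F(\bt)=\bz$ has a solution, then it has a least one. For
fixed $\bs$, the event that $\bs$ is the least solution depends only on the
$\xi_{u,i}$ with $i \leq s_u$. On this event the solutions are the vectors
$\bs+\bt$ with $F'(\bt)=\mathbf{0}$, where $F'$ is defined from the shifted stacks
$(\xi_{u,s_u+i})$. These are independent of the event and have the original law.
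So, conditional on any value of the least solution, the expected number of
solutions is $1/\det(I-Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\tau(v) \in S_v$ for $v \in U$. For $\bt \in \N^U$, call the $(t_v+1)$st step
from each $v \in U$ \emph{special}. Let $E_\bt$ be the event that the process
finishes having taken exactly $t_v+1$ steps from each $v \in U$. Every vertex is
active at least once, so almost surely exactly one $E_\bt$ occurs.

Let $\P_\bt$ be the law of the following modified process. Each special step from
a vertex $v$ is drawn from its usual law given the past, conditioned on assigning
the color $\tau(v)$. If that color has probability zero, the modified process is
abandoned and does not finish. All other steps are as before.

Consider a complete history of the original process in which $E_\bt$ occurs and
$\sigma|_U = \tau$. In it, the special step from each $v \in U$ assigns $\tau(v)$.
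By Proposition \ref{oneStep}, its probability is at most $\prod_{v \in U} 2/\ell_v$
times its probability under $\P_\bt$. Summing over histories,
\begin{equation}\label{changeMeasure}
\P(\sigma|_U = \tau) \leq \prod_{v \in U} \frac{2}{\ell_v}
\cdot \sum_{\bt \in \N^U} \P_\bt(E_\bt).
\end{equation}

Cut the $n$ trajectories of the modified process at their visits to $U$. The
pieces are one initial piece from each vertex of $V \setminus U$, and one piece
for each step from a vertex of $U$. A piece that does not begin with a special
step has the law of an excursion, whatever has happened before it. So we may
realize $\P_\bt$ as follows. Sample the stacks and, independently, the initial
pieces. For $i \leq t_u$, let the $i$th piece from $u \in U$ be the $i$th
excursion in its stack. Use fresh randomness for everything else.

Let $a_v$ count the initial pieces that end at $v$. Let $m_v$ count the pieces
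that begin with a special step and end at $v$. One trajectory starts at each
$v \in U$, so on $E_\bt$ a count of the visits to $v$ gives
$$t_v + 1 = 1 + a_v + |\{(u,i) : i \leq t_u,\ \xi_{u,i} = v\}| + m_v.$$
That is, $F(\bt) = \mathbf{a} + \mathbf{m}$. The vector $\mathbf{m}$ may depend on
the entire history, but it lies in the fixed set
$$\mathcal{M} = \Big\{\mathbf{m} \in \N^U : \sum_v m_v \leq |U|\Big\},
\qquad |\mathcal{M}| = \binom{2|U|}{|U|} \leq 4^{|U|}.$$
The vector $\mathbf{a}$ is independent of the stacks, and its law does not depend
on $\bt$. Conditioning on $\mathbf{a}$ and applying Lemma \ref{renewal},
$$\sum_{\bt} \P_\bt(E_\bt)
\leq \sum_{\mathbf{m} \in \mathcal{M}} \sum_{\bt} \P(F(\bt) = \mathbf{a}+\mathbf{m})
\leq \frac{4^{|U|}}{\det(I-Q)}.$$
With (\ref{changeMeasure}) and Lemma \ref{detBound}, this gives
\[
\P(\sigma|_U = \tau) \leq \prod_{v \in U}
\left(\frac{2}{\ell_v} \cdot 4 \cdot \frac{2\ell_v}{2\ell_v-d(v)}\right)
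= \prod_{v \in U} \frac{16}{2\ell_v-d(v)}. \qedhere
\]
\end{proof}

\section{Sparse Vertices}\label{Sparse}

We return to the setting of \S\ref{Decomp} and prove Lemma \ref{sparseLem}.
Throughout this section, $G$ and its cover are restricted to $V^*$. As in
\cite{AA, KK1, KK2}, the aim is to bring the sampled lists within reach of a
theorem of Reed--Sudakov type. Since neighboring lists may have very different
sizes, we first give the colors weights.

\subsection{Weights}
Let $s_v = \lceil (1-c)\ell_v \rceil$, and give each $x \in S_v$ the weight
$w(x) = 1/s_v$. The weight of a set is the sum of the weights of its elements.
Choose sets $S'_v \subseteq S_v$ of size $s_v$, with union $X'$, so as to minimize
$\sum_{xy \in E(H[X'])} w(x)w(y)$. For $x \in X$, put
$$\lambda(x) = w(N_H(x) \cap X') \qquad \text{and} \qquad
\nu(x) = \sum_{\{y,z\}} w(y)w(z),$$
where the sum is over pairs of distinct, nonconflicting colors in
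$N_H(x) \cap X'$.

\begin{lem}\label{weights}
The average of $\lambda$ over each $S'_v$ is at most $1$. Every $x \in X'$ has
$\lambda(x) \leq 1/c$, and if $\lambda(x) \geq 1-c$ then $\nu(x) \geq c$.
\end{lem}
\begin{proof}
The sets $N_H(x)$, $x \in S_v$, are disjoint, so
$$\sum_{x \in S_v} \lambda(x) \leq \sum_{u \in N_v} w(S'_u) = d(v) < \ell_v.$$
The values of $\lambda$ on $S_v$ do not depend on $S'_v$. By minimality, then,
$S'_v$ consists of $s_v$ colors of $S_v$ with the smallest values of $\lambda$.
This gives the bound on the average. Also, for $x \in S'_v$, at least
$\ell_v - s_v + 1 > c\ell_v$ colors of $S_v$ have value at least $\lambda(x)$.
So $\lambda(x) \leq 1/c$.

Suppose $\lambda(x) \geq 1-c$ and $\nu(x)<c$. We find a cluster in $V^*$, which
is a contradiction. Let $A$ be the set of vertices $u$ for which $S'_u$ contains
a color (necessarily unique) in conflict with $x$. Write $w(u) = 1/s_u$ and
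$a=\sqrt{c}$. Colors of nonadjacent vertices do not conflict, so
$$w(A) \geq 1-c \qquad \text{and} \qquad
\sum_{u \in A} w(u)\, w\big(A \setminus (N_u \cup \{u\})\big) < 2c.$$
Let $A' = \{u \in A : w(A \setminus N_u) \leq 2a\}$. Each vertex has weight at
most $2/k \leq a$, so Markov's inequality gives $w(A \setminus A') \leq 2a$.
Thus $w(A') \geq 1-3a$.

Choose $u \in A'$ with $\ell := \ell_u$ as small as possible, and let
$K = A' \cap N_u$. Then $|K|<\ell$ and $w(K) \geq 1-5a$. Since
$(1-c)w(v) \leq 1/\ell_v \leq w(v)$ for all $v$,
$$\sum_{v \in K} \frac{1}{\ell_v} \geq 1-6a, \qquad \text{and hence} \qquad
\sum_{v \in K} \left(\frac{1}{\ell} - \frac{1}{\ell_v}\right) \leq 6a.$$
The terms of the last sum are nonnegative. So the set
$$\C = \{v \in K : \ell \geq (1-\eps/2)\ell_v\}$$
omits at most $12a\ell/\eps$ vertices of $K$, and
$\sum_{v \in \C} 1/\ell_v \geq 1-6a-12a/\eps>0$. For $v \in \C$,
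$$\frac{|N_v \cap \C|}{\ell} \geq \sum_{z \in N_v \cap \C} \frac{1}{\ell_z}
\geq 1-6a-\frac{12a}{\eps}-2a \geq 1-\frac{\eps}{2}.$$
Therefore $|N_v \cap \C| \geq (1-\eps/2)^2\ell_v \geq (1-\eps)\ell_v$, while
$|\C| < \ell \leq \ell_v$. So $\C$ is a cluster.
\end{proof}

\subsection{One nibble}
The next lemma concerns an arbitrary cover, and will be applied to sampled lists.
Its proof uses the familiar gain from nonadjacent pairs in a neighborhood (see
\cite{MR}). It also uses the observation from \cite{GS} that a nibble tends to
remove the colors of highest degree.

\begin{lem}\label{nibble}
Let $1/t \ll \eta \ll c \ll 1$. Consider a cover in which every list has size
$t$, and a function $\lambda : X \to [0,1/c]$ such that
\begin{enumerate}[(a)]
\item the average of $\lambda$ over each list is at most $1+\eta$;
\item $d_H(x) \leq (\lambda(x)+\eta)t$ for all $x$; and
\item if $\lambda(x) \geq 1-c$, then either $d_H(x) \leq (\lambda(x)-c^2/4)t$, or
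$N_H(x)$ contains at least $ct^2/2$ nonconflicting pairs.
\end{enumerate}
Then the cover has a coloring.
\end{lem}
\begin{proof}
Take $q$ with $\eta \ll q \ll c$, and let $\Delta = \lfloor 2t/c \rfloor$. Form a
graph $\Gamma$ from $H$ by making each list a clique and then attaching new
pendant vertices until every $x \in X$ has degree exactly $\Delta$. By continuity,
there is a $p \in [q/t, 2q/t]$ with $p(1-p)^\Delta = q/t$. Note that
$p\Delta \leq 4q/c \leq e^{-2}$.

Mark each vertex of $\Gamma$ independently with probability $p$. A color
$x \in X$ is \emph{chosen} if it is marked and none of its $\Gamma$-neighbors is.
It is \emph{spared} if none of its $H$-neighbors is chosen. Each color is chosen
with probability $q/t$. The chosen colors form a partial coloring, in which each
vertex is colored with probability $q$. Define the decreasing affine function
$$\alpha(y) = 1 - qy + \frac{c^2q^2}{3}(y-1+c).$$

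\begin{clm}\label{sparedProb}
Each $x \in X$ is spared with probability at least $\alpha(\lambda(x)) - \eta$.
\end{clm}
\begin{proof}
A union bound gives probability at least
$1-qd_H(x)/t \geq 1-q\lambda(x)-\eta$, which is enough if $\lambda(x)<1-c$.
Otherwise, as $\lambda(x)-1+c \leq 1/c$, it is enough to prove the lower bound
$1-q\lambda(x)-\eta+cq^2/3$. In the first case of (c), the union bound again
gives this, because $qc^2/4 \geq cq^2/3$.

In the second case, note that two nonconflicting colors of $N_H(x)$ lie in
different lists, and so are nonadjacent in $\Gamma$. Both are chosen with
probability at least $p^2(1-p)^{2\Delta} = (q/t)^2$. By the Bonferroni
inequalities, $x$ is spared with probability at least
\[
1 - q(\lambda(x)+\eta) + \frac{cq^2}{2} - (p\Delta)^3
\geq 1-q\lambda(x)-\eta+\frac{cq^2}{3}. \qedhere
\]
\end{proof}

\begin{clm}\label{conc}
Let $Y_1, \dots, Y_r \subseteq X$ be disjoint, with $r \leq \Delta$ and all
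$|Y_i| \leq \Delta$. Let $Z$ count the sets $Y_i$ that contain a chosen color.
Then $\P(|Z - \E Z| > \eta t) \leq e^{-\log^2 t}$.
\end{clm}
\begin{proof}
Put $Y = \bigcup_i Y_i$ and $b = \lceil \log^2 t \rceil$. Reveal the marks one at
a time, first on $Y$ and then on the other $\Gamma$-neighbors of $Y$. These marks
determine $Z$. Stop early if more than $b$ marked vertices have been found in
some $Y_i$ or in some $N_\Gamma(z) \cap Y$. There are $O(t^3)$ nonempty sets of
these kinds, each of size at most $\Delta$. So we stop early with probability at
most $O(t^3)(p\Delta)^b \leq O(t^3)e^{-2b}$.

Changing the mark at $z$ can affect whether $y \in Y$ is chosen only if $y=z$ or
$y$ is a marked neighbor of $z$. The increment at $z$ of the stopped Doob
martingale of $Z$ is therefore $\kappa_z(\mathbf{1}_{\{z \text{ marked}\}} - p)$,
where $\kappa_z$ is determined by the earlier marks and is bounded as follows.
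If $z \in Y$, then $|\kappa_z| \leq 1+b+p\Delta \leq b+2$. If $z \notin Y$, then
$|\kappa_z|$ is at most $b$, and at most the number of marked neighbors of $z$ in
$Y$. If we reach the vertices outside $Y$, then $Y$ has at most $\Delta b$ marked
elements, so $\sum_{z \notin Y} |\kappa_z| \leq \Delta^2 b$. The conditional
variances thus sum to at most
$$p\left(\Delta^2(b+2)^2 + \Delta^2b^2\right) = O(tb^2).$$
By Proposition \ref{mart}(b), the stopped martingale moves by more than $\eta t$
with probability $e^{-\Omega(t/b^2)}$. The claim follows.
\end{proof}

Let $g = c^3q^2/3$ and $\bar\alpha = \alpha(1) = 1-q+g$. Order each list by
increasing $\lambda$. The average of $\lambda$ over its first $j$ colors is at
most $1+\eta$. By Claim \ref{sparedProb}, the expected number of these colors
that are spared is at least $j(\alpha(1+\eta)-\eta) \geq \bar\alpha j - 2\eta t$.
Consider the following requirements.
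\begin{itemize}
\item For each list and each $j \leq t$, at least $\bar\alpha j - 3\eta t$ of its
first $j$ colors are spared.
\item For each $x \in X$, at most $(1-q)d_H(x) + \eta t$ colors of $N_H(x)$
belong to uncolored vertices.
\end{itemize}
By Claim \ref{conc}, each instance fails with probability at most $e^{-\log^2 t}$.
For the first kind, the $Y_i$ are the $H$-neighborhoods of the $j$ colors. For the
second, they are the lists that meet $N_H(x)$. Each instance depends only on marks
within $\Gamma$-distance $3$ of the list concerned, so it shares marks with
$t^{O(1)}$ others. By the Local Lemma, some outcome meets all the requirements.
Fix such an outcome.

At each uncolored vertex, keep the first $t_1 = \lceil \bar\alpha t - 3\eta t \rceil$
spared colors. Let $y \geq 0$, and suppose exactly $j$ colors of the original list
have $\lambda \leq y$. The number of kept colors with $\lambda>y$ is then at most
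$$\max\{0,\ t_1 - (\bar\alpha j - 3\eta t)\} \leq \bar\alpha(t-j)+1.$$
Integrating over $0 \leq y \leq 1/c$ shows that the sum of $\lambda$ over the kept
colors is at most $\bar\alpha(1+\eta)t + 1/c$. So its average is at most $1+5\eta$.

In the cover formed by the kept colors, each list therefore has average degree at most
$$(1-q)(1+6\eta)t + \eta t \leq (1-q+g/3)t =: D',$$
and has size $t_1 \geq (1-q+2g/3)t \geq (1+g/3)D'$. This cover has a coloring by
Theorem \ref{gs}. Its colors are spared, so together with the chosen colors it
forms a coloring of the original cover.
\end{proof}

\subsection{Sampling}
\begin{proof}[Proof of Lemma \ref{sparseLem}]
Let $t = \lfloor k/10 \rfloor$ and $\zeta = (\log k)^{-1/2}$. For each $v$, draw two
sets, with all choices independent. The first, $L_0(v)$, is a uniform
$\lceil k/2 \rceil$-subset of $S_v$. The second, $R_0(v)$, contains each $x \in S_v$
independently with probability $tw(x) = t/s_v$. Start from $L_0(v) \cup R_0(v)$
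if $|R_0(v)| \leq k/2$, and from $L_0(v)$ otherwise, and add uniformly random new
colors until there are $k$. By symmetry the result is a uniform $k$-subset of
$S_v$, and we take it as $L(v)$. Put
$$L_1(v) = L_0(v) \cap S'_v, \qquad R(v) = R_0(v) \cap S'_v, \qquad
R = \bigcup_v R(v).$$

Call $v$ \emph{typical} if
$$|R_0(v)| \leq k/2, \qquad |R(v)| \geq (1-\zeta)t, \qquad \text{and} \qquad
\sum_{x \in R(v)} \lambda(x) \leq (1+\zeta)t.$$
The three quantities have means at most $k/5$, exactly $t$, and at most $t$,
respectively, and $\lambda \leq 1/c$ on $X'$ (Lemma \ref{weights}). By the Chernoff
bounds, $v$ is atypical with probability $e^{-\Omega(\zeta^2k)} \leq e^{-\sqrt{k}}$.
Let $T_v = R(v)$ if $v$ is typical, and $T_v = L_1(v)$ otherwise. In both cases
$T_v \subseteq L(v) \cap S'_v$.

Call $x \in X'$ \emph{bad} if $N_H(x) \cap R$ has more than $(\lambda(x)+\zeta)t$
elements or fewer than $(\nu(x)-\zeta)t^2$ nonconflicting pairs. These two counts
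have means $\lambda(x)t$ and $\nu(x)t^2$. Their variances are at most
$\lambda(x)t$ and $(\lambda(x)t)^2+(\lambda(x)t)^3$. By Chebyshev's inequality,
$x$ is bad with probability $O(1/(\zeta^2t)) \leq k^{-1/2}$.

For a given $v$, each of the following fails with probability at most $e^{-2k}$.
\begin{enumerate}[(i)]
\item $|L_1(v)| \geq k/4$.
\item At most $\zeta t$ colors of $T_v$ are bad.
\item There are at most $\zeta t$ atypical vertices $u$ for which some color of
$L_1(u)$ conflicts with some color of $T_v$.
\end{enumerate}
Indeed, (i) fails with probability at most $2^kc^{k/4}$, since
$|S_v \setminus S'_v| \leq c\ell_v$. For (ii) and (iii), condition on the two sets
drawn at $v$. Whether $x$ is bad depends only on $N_H(x) \cap R$, and the sets
$N_H(x)$, $x \in T_v$, are disjoint from each other and from $S_v$. So (ii) fails
with probability at most $2^kk^{-\zeta t/2} \leq e^{-2k}$. The events counted in
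(iii) are independent for different $u$. Since typicality of $u$ is independent of
$L_0(u)$, their probabilities sum to at most
$$e^{-\sqrt{k}} \sum_{x \in T_v} \sum_{y \in N_H(x) \cap X'} kw(y)
\leq e^{-\sqrt{k}}k^2/c \leq 1/k.$$
So (iii) fails with probability at most $k^{-\zeta t} \leq e^{-2k}$.

Assume (i)--(iii) hold for every $v$. By (i) and (iii), we can color the atypical
vertices greedily from the sets $L_1(v)$. At each typical $v$, delete from $R(v)$
the bad colors and the colors now blocked. By (ii) and (iii), at least
$t' = \lceil (1-3\zeta)t \rceil$ colors remain; keep exactly $t'$ of them.

We check that Lemma \ref{nibble} applies to the resulting cover, with $t'$ in
place of $t$ and any fixed $\eta \ll c$. Conditions (a) and (b) hold because
$\zeta = o(1)$. For (c), let $x$ be a kept color with $\lambda(x) \geq 1-c$. By
Lemma \ref{weights}, $N_H(x) \cap R$ has at least $(c-\zeta)t^2$ nonconflicting
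pairs. Suppose more than $(\lambda(x)-c^2/4)t'$ of its elements were kept. Then at
most $(c^2/4+o(1))t$ were not kept, and each of those lies in at most
$(1/c+o(1))t$ pairs. So at least $(3c/4-o(1))t^2 \geq c(t')^2/2$ nonconflicting
pairs remain. Lemma \ref{nibble} now colors the typical vertices.
\end{proof}

\section{Clusters}\label{Clusters}

It remains to prove Lemma \ref{clusterLem}. Let $J = |\C|$. By (\ref{clusterDef}),
$J \geq k/2$, and every $v \in \C$ satisfies
\begin{equation}\label{clusterFacts}
\frac{1-\eps}{J} \leq \frac{1}{\ell_v} \leq \frac{1}{J}, \qquad
|N_v \setminus \C| \leq \eps\ell_v, \qquad |\C \setminus N_v| \leq \eps J.
\end{equation}
Give each $v \in \C$ a sequence of $k$ independent uniform \emph{samples} from
$S_v$. Adding random new colors to the set of samples yields a uniform $k$-subset
of $S_v$, so we may assume all the samples lie in $L(v)$.

As in Section \ref{Walks}, a vertex may take a color away from a neighbor. Now,
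however, each vertex has only $k$ tries, so we protect the vertices that are close
to running out.

\subsection{Process}
At first all of $\C$ is uncolored. From here on, ``uncolored'' refers only to
vertices of $\C$. A vertex of $\C$ is \emph{tired} once it has used at least
$(1-\beta)k$ samples. Each step has an uncolored \emph{active} vertex $v$,
initially arbitrary. A color $x \in S_v$ is \emph{closed} if it is blocked by a
vertex that is tired or lies outside $\C$. Otherwise $x$ is \emph{open}, and
$\mu(x)$ denotes the number of vertices that block it. As before, $x$ is
\emph{free} if no vertex blocks it. These notions refer to the state just before
the step, which runs as follows.
\begin{enumerate}[(I)]
\item Reveal the next sample $x$ of $v$. \emph{Accept} it if it is open and either
$\mu(x) \leq 1$, or $v$ is tired and $\mu(x) \leq 1/\eps$.
\item If $x$ is not accepted, $v$ remains active.
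\item If $x$ is accepted, color $v$ with $x$ and uncolor the vertices that block
$x$. If there is exactly one such vertex $u$, the step is a \emph{swap with $u$},
and $u$ becomes active. Otherwise the first uncolored vertex in some fixed order
becomes active.
\end{enumerate}
No conflict is ever created. The process stops and succeeds when all of $\C$ is
colored. Otherwise it stops and fails as soon as
\begin{enumerate}
\item[(F1)] some uncolored vertex has used all $k$ samples,
\item[(F2)] there are $b := \lceil \eps J \rceil$ tired vertices, or
\item[(F3)] $T := \lfloor (1-3\beta)kJ \rfloor$ steps have been taken.
\end{enumerate}

\subsection{Analysis}
Write $\E_j$ for expectation conditional on the history before step $j$. Let $v_j$
be the active vertex at step $j$. Let $\phi_j$ be the indicator that step $j$ is
taken and its sample is free.

We begin with three observations. First, before any step there are fewer than
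$\eps J$ tired vertices. By (\ref{clusterFacts}),
\begin{equation}\label{fewClosed}
\text{each sample is closed with conditional probability at most } 2\eps.
\end{equation}

Second, suppose the active vertex $v$ has $r$ uncolored neighbors, and $f$ colored
neighbors that are tired or outside $\C$. At least $\ell_v-f$ colors are open, and
their values of $\mu$ sum to at most $d(v)-f-r$. Hence
\begin{equation}\label{surplus}
\sum_{x \text{ open}} (1-\mu(x)) \geq 1+r.
\end{equation}
In particular, the free colors outnumber the open colors with $\mu \geq 2$. So
\begin{equation}\label{fewOdd}
\text{sample $j$ is open with $\mu \neq 1$ with conditional probability at most }
2\E_j\phi_j.
\end{equation}

Third, a tired vertex never loses a color. So fewer than $\eps J$ samples are
accepted by tired vertices. Only these steps can increase the number of uncolored
vertices, and each increases it by at most $1/\eps$. That number starts at $J$, and
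each free sample decreases it by one. Therefore, always,
\begin{equation}\label{fewFree}
\sum_j \phi_j \leq 2J.
\end{equation}

\begin{clm}\label{F1}
The process fails by (F1) with probability at most $Je^{-2k}$.
\end{clm}
\begin{proof}
At most $\eps\ell_v$ open colors of $S_v$ have $\mu>1/\eps$. By (\ref{fewClosed}),
a tired vertex rejects each sample with conditional probability at most $3\eps$.
For (F1) to occur at $v$, its last $\lfloor \beta k \rfloor$ samples, which are all
revealed while it is tired, must all be rejected. This has probability at most
$(3\eps)^{\lfloor \beta k \rfloor} \leq e^{-2k}$.
\end{proof}

\begin{clm}\label{F2}
The process fails by (F2) with probability at most $e^{-2k}$.
\end{clm}
\begin{proof}
Fix $B \subseteq \C$ of size $b$. Let $I_j$ be the indicator that step $j$ is taken
and $v_j \in B$. Then $W = \sum_j I_j$ is the number of samples used by $B$. A vertex
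$u$ blocks at most one color of the active vertex, so a swap with $u$ has
conditional probability at most $1/J$. A closed sample leaves the active vertex
unchanged. With (\ref{fewClosed}) and (\ref{fewOdd}), this gives
$$\E_j\left[I_{j+1} - 2\eps I_j - 2\phi_j\right] \leq b/J.$$
Apply Proposition \ref{mart}(a) with $a = \beta kb$, and use (\ref{fewFree}).
Except with probability $e^{-\beta^2\eps^2kJ/18}$,
$$(1-2\eps)W \leq 1 + 4J + Tb/J + \beta kb \leq 5b/\eps + (1-2\beta)kb.$$
Since $1/k \ll \eps \ll \beta$, this implies $W < (1-\beta)kb$, so not every vertex
of $B$ becomes tired. A union bound over $B$ shows that (F2) has probability at
most $2^Je^{-\beta^2\eps^2kJ/18}$. This is at most $e^{-2k}$, because $J \geq k/2$.
\end{proof}

\begin{clm}\label{F3}
The process fails by (F3) with probability at most $e^{-2k} + Je^{-(1-5\beta)k}$.
\end{clm}
\begin{proof}
Let $h_j$ be the number of uncolored vertices after $j-1$ steps. If step $j$ is
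taken, let $\theta_j$ be the fraction of these vertices that lie outside
$N_{v_j} \cup \{v_j\}$. Otherwise put $\theta_j=0$.

We first show that $\theta_j$ is small on average. Suppose step $j$ is taken, and
let $Z$ be the set of uncolored vertices other than $v_j$ just before it. After a
swap with $u$, we have $\theta_{j+1} \leq |Z \setminus N_u|/h_j$. By
(\ref{clusterFacts}), the contribution of swaps to $\E_j\theta_{j+1}$ is at most
$$\frac{1}{J} \sum_{u \in \C} \frac{|Z \setminus N_u|}{h_j}
= \frac{1}{Jh_j} \sum_{z \in Z} |\C \setminus N_z| \leq \eps.$$
Using (\ref{fewClosed}) and (\ref{fewOdd}) for the other outcomes, we get
$\E_j[\theta_{j+1} - 2\phi_j] \leq 3\eps$. By Proposition \ref{mart}(a) and
(\ref{fewFree}), except with probability $e^{-\eps^2T/18} \leq e^{-2k}$,
\begin{equation}\label{thetaSmall}
\sum_{j \leq T} \theta_j \leq 1 + 4J + 4\eps T \leq \beta T.
\end{equation}

Accepting $x$ changes the number of uncolored vertices by $\mu(x)-1$. Every open
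color that would be rejected has $\mu(x)-1>0$. So, if step $j$ is taken,
(\ref{surplus}) and (\ref{clusterFacts}) give
$$\E_j h_{j+1} \leq h_j - \frac{(1-\theta_j)h_j}{\ell_{v_j}}
\leq h_j \exp\left(-\frac{(1-\eps)(1-\theta_j)}{J}\right).$$
Therefore
$$M_j = h_j \exp\Big(\frac{1-\eps}{J} \sum_{i<j} (1-\theta_i)\Big),$$
held constant once the process stops, is a nonnegative supermartingale with
$M_1=J$. If the process fails by (F3) and (\ref{thetaSmall}) holds, then
$h_{T+1} \geq 1$ and
$$M_{T+1} \geq e^{(1-\eps)(1-\beta)T/J} \geq e^{(1-5\beta)k}.$$
By Markov's inequality, this has probability at most $Je^{-(1-5\beta)k}$.
\end{proof}

By Claims \ref{F1}--\ref{F3}, the process fails with probability at most
$$(J+2)e^{-2k} + Je^{-(1-5\beta)k} \leq Je^{-(1-6\beta)k}.$$
This proves Lemma \ref{clusterLem}, and with it Theorem \ref{sharp}. \qed

\end{document}
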